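# Topological recursion and uncoupled BPS structures for rigid spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaki and Kidwai solved Bridgeland's Riemann–Hilbert problem by the Voros symbols of topological recursion for nine spectral curves of degree two. We extend their theorem to rigid spectral curves of any degree, with any number of regular or unramified irregular singular points, and we also allow certain ramified ones. The BPS indices are given by an explicit formula in a star-shaped Kac–Moody root system. We compute the free energies of these curves and identify their Borel sum with Bridgeland's $\tau$-function. The proof follows the recursion through Katz's middle convolution.

## 1. Introduction

Iwaki and Kidwai [IK1, IK2] related topological recursion to uncoupled BPS structures for the Gauss hypergeometric curve and eight of its degenerations. All nine curves are double covers of the line. This paper extends the correspondence to curves of every degree that are *rigid* in the sense of Katz. We describe the two theories and the earlier results before stating the theorems.

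### 1.1. BPS structures

A BPS structure [Bri] consists of a lattice $\Gamma$ with a skew form, a central charge $Z:\Gamma\to\mathbb C$, and indices $\Omega(\gamma)$. It defines a Riemann–Hilbert problem for functions of $\hbar\in\mathbb C^*$, with jumps prescribed by $\Omega$. In the finite uncoupled case, Bridgeland [Bri] and Barbieri [Bar] solved this problem by gamma functions. Our concern is whether the invariants of a spectral curve produce a solution, and for which $\Omega$.

### 1.2. Topological recursion and rigid spectral curves

Topological recursion [EO] assigns correlators $W_{g,n}$ and free energies $F_g$ to a covering $x:\mathbb P^1\to\mathbb P^1$ equipped with a one-form $\lambda$. Integrals of the correlators between singular points give the Voros coefficients.

We call $(x,\lambda)$ rigid if its index of rigidity is two (Definition 3.1). Every spectral type of irreducible rigid Fuchsian systems is realized by such curves. The class also contains irregular curves, and it includes all nine curves of [IK2].

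### 1.3. Brief review of earlier results

The main theorem of [IK2] states that, for the nine curves, the Borel-resummed Voros symbols solve the Riemann–Hilbert problem on an "almost-doubled" lattice. It rests on the computations of [IKT]. Two curves of degree three, computed by Takei [Ta], are also discussed there.

Kidwai and Osuga [KO] obtained a refined version for the Weber and Whittaker curves. In higher degree, Aoki and Uchida [AU] found Voros coefficients of the generalized hypergeometric equation by WKB methods. Hock [Ho], following [EO2], expressed the change of $F_g$ under the $x$–$y$ swap as a residue. This gives $F_g$ when the swapped curve is trivial, as for the Gaiotto and CDO curves; see [BHM] for strip geometries. The polar part of $F_g$ near a single node is determined in [CCFZ].

To our knowledge, neither the free energies nor the Voros coefficients of a general rigid curve were known.

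### 1.4. Results

Suppose first that $\lambda$ has simple poles, lying over $a_1,\dots,a_r$. Let the residues over $a_i$ be $m_{ij}$, with multiplicities $N_{i1}\ge N_{i2}\ge\cdots$. Then $\alpha=\sum N_{ij}\gamma_{ij}$ is a real root of a star-shaped root system. In the lattice generated by the $\gamma_{ij}$ modulo $\alpha$, we set $Z(\gamma_{ij})=2\pi i\,m_{ij}$ and

$$\sum_\gamma\Omega(\gamma)[\gamma]=\sum_b(\alpha,b)[b]-\sum_i\sum_{j\ne j'}\min(N_{ij},N_{ij'})[\gamma_{ij}-\gamma_{ij'}].\tag{1.1}$$

Here $b$ runs over the positive real roots other than $\alpha$ that the reflection in $\alpha$ makes negative. The indices of the other rigid curves follow from (1.1) by two combinatorial rules (Definition 3.7).

**Theorem 1.1** (Theorem 5.1). *For every rigid spectral curve and every quantization parameter, the Voros symbols are Borel summable along all non-BPS rays. Their sums form a meromorphic solution to the Riemann–Hilbert problem of the doubled BPS structure.*

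This contains [IK2, Theorem 1.1]; see Corollary 5.2.

**Theorem 1.2** (Theorems 4.1 and 5.3). *For every rigid spectral curve and $g\ge2$,*

$$F_g=\frac{B_{2g}}{2g(2g-2)}\cdot\frac12\sum_{\gamma\ne0}\Omega(\gamma)\Big(\frac{2\pi i}{Z(\gamma)}\Big)^{2g-2}.$$

*The Borel sum of the partition function, with genus zero omitted, is Bridgeland's $\tau$-function.*

### 1.5. Remarks

1. Iwaki and Kidwai conjectured a formula of this shape in higher degree, with $\Omega$ counting the finite webs of [GMN]. Our indices are the only ones for which it can hold as the masses vary (Lemma 4.2). They match all eleven examples in [IK2]. We do not prove that they count webs in general.
2. As in [IK2], Voros coefficients are defined from the correlators. We do not construct the associated differential equation or a Voros potential.
3. Middle convolution is due to Katz [Ka], and its interpretation by roots to Crawley-Boevey [CB]. Inversion sets like the one in (1.1) occur in Oshima's reducibility criterion [Os1]. For confluence and root lattices of irregular equations, see [Hi, Os2]. Our contribution is to determine how topological recursion behaves under these operations.

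### 1.6. Organization

Section 2 recalls the Riemann–Hilbert problem. Section 3 constructs the BPS structures. Section 4 computes the free energies and Voros coefficients, and Section 5 deduces the main results.

## 2. Review of the BPS Riemann–Hilbert problem

### 2.1. The doubled problem

Our lattices $\Gamma$ carry the zero skew form. The function $\Omega:\Gamma\to\mathbb Z$ is even and finitely supported. A class with $\Omega(\gamma)\ne0$ is *active*. It must satisfy $Z(\gamma)\ne0$, and $\mathbb R_{>0}Z(\gamma)$ is called a *BPS ray*.

The double is $\Gamma_{\rm D}=\Gamma\oplus\Gamma^\vee$ with

$$\langle(\gamma,\beta),(\gamma',\beta')\rangle=\beta(\gamma')-\beta'(\gamma).$$

We set $Z=0$ on $\Gamma^\vee$ and $\Omega=0$ outside $\Gamma$. A *twisted character* is a map $\xi:\Gamma_{\rm D}\to\mathbb C^*$ with $\xi(\chi+\chi')=(-1)^{\langle\chi,\chi'\rangle}\xi(\chi)\xi(\chi')$. Let $\mathbb H_\ell$ be the open half-plane centred on a ray $\ell$.

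**Problem 2.1** ([Bri, Bar]). Fix a twisted character $\xi$. For each non-BPS ray $\ell$, find meromorphic functions $X_{\ell,\chi}$ on $\mathbb H_\ell$ that form a twisted character in $\chi$ and satisfy the following.

- **(RH1)** If $\ell_1,\ell_2$ bound an acute sector $\Delta$ in clockwise order, then on $\mathbb H_{\ell_1}\cap\mathbb H_{\ell_2}$
$$X_{\ell_2,\chi}=X_{\ell_1,\chi}\prod_{Z(\gamma)\in\Delta}(1-X_{\ell_1,\gamma})^{\Omega(\gamma)\langle\gamma,\chi\rangle}.$$
- **(RH2)** $e^{Z(\chi)/\hbar}X_{\ell,\chi}\to\xi(\chi)$ as $\hbar\to0$.
- **(RH3)** $X_{\ell,\chi}^{\pm1}$ grow at most polynomially as $\hbar\to\infty$.

### 2.2. Special functions and the $\tau$-function

Using principal branches, put

$$\Lambda(w,a)=\frac{e^w\,\Gamma(w+a)}{\sqrt{2\pi}\,w^{w+a-1/2}},\qquad L(w,a)=\sum_{j\ge1}\frac{B_{j+1}(1-a)}{j(j+1)}w^{-j}.$$

By Binet's formula, $L$ is Borel summable along rays with $\operatorname{Re}w>0$, and its sum is $\log\Lambda$ [IK2, §4.6]. Also $\Lambda\to1$ as $w\to\infty$ in closed sectors avoiding $\mathbb R_{<0}$. Euler's reflection formula gives

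$$\Lambda(w,a)\Lambda(-w,1-a)=(1-e^{-2\pi i(w+a)})^{-1}\qquad(\operatorname{Im}w<0).\tag{2.1}$$

Write $w_\gamma=Z(\gamma)/2\pi i\hbar$, and let $\Gamma_\ell$ be the set of active classes with $Z(\gamma)\in i\mathbb H_\ell$. When $\xi=1$ on $\Gamma$ and on $\Gamma^\vee$, Bridgeland's holomorphic solution and its $\tau$-function are

$$X^{\rm hol}_{\ell,\beta}=\prod_{\gamma\in\Gamma_\ell}\Lambda(w_\gamma,0)^{\Omega(\gamma)\beta(\gamma)},\qquad \tau^{\rm hol}_\ell=\prod_{\gamma\in\Gamma_\ell}\Upsilon(w_\gamma)^{\Omega(\gamma)}.$$

Here $\Upsilon(w)=e^{-\zeta'(-1)+3w^2/4}(2\pi)^{-w/2}w^{-w^2/2}G(w+1)$, where $G$ is the Barnes function. Set

$$f_0(w)=\tfrac12w^2\log w,\qquad f_1(w)=-\tfrac1{12}\log w,\qquad f_g(w)=\frac{B_{2g}\,w^{2-2g}}{2g(2g-2)}\quad(g\ge2).$$

Then $\log\Upsilon$ is the Borel sum of $\sum_{g\ge1}f_g$ along rays with $\operatorname{Re}w>0$ [IK2, §5.4].

## 3. BPS structures from rigid spectral curves

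### 3.1. Rigid spectral curves

A spectral curve is a map $x:\mathcal C=\mathbb P^1\to\mathbb P^1$ of degree $N\ge1$ and a rational one-form $\lambda$, such that $x$ and $\lambda/dx$ generate the function field of $\mathcal C$. Let $e_p$ be the ramification index at $p$, and let $t$ be a coordinate centred at $x(p)$. We assume that near every $p$

$$\lambda=\theta_p+\zeta\,o_p(t)\,dt+\eta_p\,dt,\qquad\theta_p\in t^{-1}\mathbb C[t^{-1}]\,dt,\tag{3.1}$$

where $\eta_p$ is holomorphic at $p$ and one of the following holds.

- The point is *untwisted*: $o_p=0$.
- The point is *twisted of order* $k\ge1$: $e_p=2$, $t=\zeta^2$, and $o_p\in t^{-1}\mathbb C[t^{-1}]$ has a pole of order $k$.

The form (3.1) is automatic when $e_p\le2$. If twisted points occur, we require all ramification to be simple, and each fibre to contain at most one twisted point. The curve is *Fuchsian* if it has no twisted points and every $\theta_p$ has at most a simple pole.

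Let $\lambda_1,\dots,\lambda_N$ be the local branches of $\lambda$. Let $P$ be the sum of the pole orders in $t$ of $(\lambda_i-\lambda_j)/dt$, over all base points and all ordered pairs $i\ne j$. Let $T$ be the number of twisted points.

**Definition 3.1.** The curve is *rigid* if $2N^2-P-T=2$.

For $N=2$ this says that the quadratic differential $(\lambda_1-\lambda_2)^2$ has only simple zeros. The nine curves of [IK2] are therefore rigid.

**Lemma 3.2.** *On a rigid curve, $d\eta_p\ne0$ at every untwisted ramification point $p$.*

*Proof.* The discriminant $\prod_{i\ne j}(\lambda_i-\lambda_j)$ has degree $-2N(N-1)$. The pairs of branches through an untwisted point $p$ contribute at least $e_p-1$ to this degree. For $e_p\ge2$, equality holds only if $d\eta_p(p)\ne0$. Riemann–Hurwitz now gives $-2N(N-1)\ge-P+2N-2-T$, and rigidity is the case of equality. ∎

### 3.2. Lattice and central charge

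Fix a nonempty finite set $A$ containing $x(p)$ whenever $p$ is twisted or $\theta_p\ne0$. Divide each fibre over $A$ into classes according to $\theta_p$, except that a twisted point of order $k\ge2$ forms a class by itself.

The divisor $C=\sum e_p[p]$ of a class is a *cluster*. It has a degree $N_C$ and a *mass* $m_C=\operatorname{Res}_{t=0}\theta_p$. Define

$$\Gamma^\vee=\Big\{\sum\beta_CC:\ \beta_C\in\mathbb Z,\ \sum\beta_CN_C=0\Big\},\qquad\Gamma=\operatorname{Hom}(\Gamma^\vee,\mathbb Z).$$

The classes $\gamma_C:\beta\mapsto\beta_C$ generate $\Gamma$. We write $D(\gamma)$ for the pairing of $\gamma$ with $D\in\Gamma^\vee_{\mathbb C}$.

By the residue theorem, $m=\sum m_CC$ lies in $\Gamma^\vee_{\mathbb C}$. We set $Z(\gamma)=2\pi i\,m(\gamma)$, and call $m$ *generic* if $m(\gamma)\ne0$ for all $\gamma\ne0$.

### 3.3. Deformations

**Lemma 3.3.** *Let $(x,\lambda)$ be rigid. Take small discs around finitely many points $p$, including $x^{-1}(A)$ and the ramification points. Suppose the following data depend holomorphically on parameters $s$ near $0$:*

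- *meromorphic forms $\theta_{p,s}$ in $t$, with poles near $t=0$, such that $\theta_{p,0}=\theta_p$ and $\sum_pe_p\oint\theta_{p,s}=0$;*
- *numbers $\epsilon_p(s)$ for the twisted points, with $\epsilon_p(0)=0$.*

*Then $(x,\lambda)$ extends to a holomorphic family $(x_s,\lambda_s)$, unique up to reparametrization, in which $\lambda_s$ is holomorphic outside the discs and, inside them,*

$$\lambda_s=\theta_{p,s}-\delta_p\frac{dt}t+\Big(\zeta+\frac{\epsilon_p}2\Big)o_{p,s}(t)\,dt+\eta_{p,s}\,dt\tag{3.2}$$

*with $\eta_{p,s}$ holomorphic. The third term occurs only for twisted $p$. There $\zeta$ is a coordinate with $t=\zeta^2-\epsilon_p^2/4$, and $o_{p,s}$ differs from $o_p$ only in its coefficient $c_p$ of $t^{-1}$. Finally, $\delta_p=\epsilon_qc_q/N$ if the fibre of $p$ contains a twisted point $q$, and $\delta_p=0$ otherwise.*

*Proof.* Take as unknowns the $c_p$ and the map $x$, in a slice transverse to reparametrizations. Require the critical value near each twisted point to be $-\epsilon_p^2/4$. These $T$ conditions are independent because $H^1(T_{\mathcal C})=0$, so there are $2N-2$ unknowns.

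Let $\lambda^{\rm loc}$ denote the first three terms of (3.2). Their residues sum to zero. Hence there is a unique form $\lambda$, holomorphic outside the discs, with $\rho=\lambda-\lambda^{\rm loc}$ holomorphic inside them. Divisibility of $\rho$ by $dt$ amounts to $2N-2$ equations.

Linearize in the unknowns at $s=0$. The vector field $v=\dot x/dx$ can have poles only at untwisted ramification points. Its Lie derivative satisfies

$$\dot\lambda^{\rm loc}=\mathcal L_v\lambda^{\rm loc}+2\dot c_p\,d\zeta,\qquad\mathcal L_v\rho=d(\eta_p\dot t).$$

Thus $\dot\lambda-\mathcal L_v\lambda$ is holomorphic on $\mathcal C$, and so vanishes. The linearized equations then say that

$$\dot\rho-\eta_p\,d\dot t=\dot t\,d\eta_p-2\dot c_p\,d\zeta$$

is divisible by $dt$. At twisted points this gives $\dot c_p=0$. At the other ramification points, Lemma 3.2 shows that $v$ is holomorphic. So $v$ is an infinitesimal reparametrization, and it vanishes on the slice. The implicit function theorem applies. ∎

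We use the lemma in three ways.

**Varying the masses.** Changing only the $m_C$ gives a family of rigid curves over a neighbourhood $M$ of $m$ in $\Gamma^\vee_{\mathbb C}$.

**Unfolding.** Suppose $T=0$. Over $a\in A$, write $\theta_C=\sum_{l=1}^h\theta_{C,l}t^{-l}dt$ with $h\ge1$ minimal. Replace $t^l$ by $t(t-\epsilon)\cdots(t-(l-1)\epsilon)$.

For $1\le u\le h$, group the clusters over $a$ into *blocks of level $u$* according to $(\theta_{C,l})_{l\ge u}$. The new residue at $t=(u-1)\epsilon$ is

$$\sum_{l\ge u}c_{ul}\,\theta_{C,l}\,\epsilon^{1-l},\qquad c_{ul}\in\mathbb Q\setminus\{0\}.\tag{3.3}$$

For small $\epsilon\ne0$ the new curve is therefore Fuchsian, and its clusters are the blocks. Two branches whose difference had a pole of order $l$ are separated at exactly $l$ levels. Hence $P$ is unchanged and the new curve is rigid.

**Resolving a twisted point.** Take $\epsilon_p=\epsilon\ne0$ at one twisted point $p$, of order $k$. It is replaced in its fibre by two unramified points $p_\pm=\{\zeta=\pm\epsilon/2\}$. The function $\zeta+\epsilon/2$ equals $\epsilon+O(t)$ at $p_+$ and $-t/\epsilon+O(t^2)$ at $p_-$.

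Let $q$ be another point of the fibre, and let $\theta_q-\theta_p$ have pole order $l\ge0$. For small $\epsilon$, the forms $\theta_q-\theta_{p_\pm}$ have pole orders $\max(l,k)$ and $\max(l,k-1)$. Their sum is $2\max(l,k-\frac12)$, as before. The order between the two branches at $p$ rises from $k-\frac12$ to $k$.

So $P$ increases by one, $T$ decreases by one, and the new curve is rigid. The cluster of $p$ splits into $[p_+]$ and one other cluster.

### 3.4. Roots and middle convolution

For a Fuchsian curve, let $A=\{a_1,\dots,a_r\}$ and order the clusters over $a_i$ as $C_{i1},C_{i2},\dots$. We allow empty clusters, each with an assigned mass. Treating the $\gamma_{ij}$ as independent, define

$$Q=\Big\{b=\sum b_{ij}\gamma_{ij}:\ b_{ij}\in\mathbb Z,\ |b|:=\sum_jb_{ij}\text{ is independent of }i\Big\},$$

$$(b,b')=\sum b_{ij}b'_{ij}-(r-2)|b||b'|.$$

This is the root lattice of a star-shaped graph, with simple roots $\sigma_0=\sum_i\gamma_{i1}$ and $\sigma_{ij}=\gamma_{i,j+1}-\gamma_{ij}$. Write $s_b$ for the reflection in $b$, and put $s_0=s_{\sigma_0}$ and $\rho_{ij}=\gamma_{ij}-\gamma_{i1}$.

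The *type* of the curve is $\alpha=\sum N_{ij}\gamma_{ij}$, and $(\alpha,\alpha)=2N^2-P$. The masses define a linear function $m$ on $Q$ with $m(\alpha)=0$. In this setting, generic means that its kernel is $\mathbb Z\alpha$. Reflections in the $\sigma_{ij}$ reorder the clusters. The remaining reflection is realized as follows.

**Lemma 3.4.** *Let $(x,\lambda)$ be rigid and Fuchsian with generic masses. Assume $N\ge2$ or $|s_0\alpha|\ge1$. Choose the base coordinate so that $\infty$ is a generic point. Put $\mu=m(\sigma_0)$, choose numbers $m'_{i1}$ with sum $-\mu$, and set*

$$y=\frac\lambda{dx}-\sum_i\frac{m_{i1}}{x-a_i},\qquad x'=x+\frac\mu y,\qquad\lambda'=\Big(y+\sum_i\frac{m'_{i1}}{x'-a_i}\Big)dx'.$$

*Then $(x',\lambda')$ is rigid and Fuchsian, of type $s_0\alpha$ and with masses $m\circ s_0$. Its clusters satisfy $C'_{ij}=C_{ij}$ for $j\ge2$. The polar divisors $K,K'$ of $x,x'$ are reduced and disjoint, and*

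$$\operatorname{div}y=K+K'-\sum_{i,\,j\ge2}C_{ij}.\tag{3.4}$$

*Proof.* We have $\mu\ne0$ because $\alpha\ne\sigma_0$. On $K$ we have $y=-\mu/x+O(x^{-2})$, so $y$ has simple zeros there and $x'$ is finite. The poles of $y$ are the $C_{ij}$ with $j\ge2$. There $y=\kappa/t+\eta$, with $t=x-a_i$, $\kappa=m(\rho_{ij})\ne0$ and $\eta$ holomorphic. This gives (3.4), and

$$N':=\deg K'=\sum_i(N-N_{i1})-N=N-(\alpha,\sigma_0)=|s_0\alpha|.$$

If $N\ge2$ then $y\notin\mathbb C(x)$, so $x'$ is nonconstant and $N'\ge1$.

On $K'$ we have $y=\mu/(x'-x)$, so $\lambda'/d(1/x')$ is holomorphic. On $C_{ij}$ with $j\ge2$, the function $t'=x'-a_i$ satisfies $t'y=\kappa+\mu+\eta t$. Here $\kappa+\mu=m(s_0\rho_{ij})$ is nonzero, since $|\rho_{ij}|=0\ne|s_0\alpha|$. Hence $t'/t$ is a unit, and

$$y=(\kappa+\mu)/t'+\eta\,t/t'.$$

The rest of the fibre of $x'$ over $a_i$ has degree $N_{i1}-(\alpha,\sigma_0)$, and $y$ is holomorphic there. This identifies the type and masses. Rigidity follows from $(s_0\alpha,s_0\alpha)=2$.

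Finally, $x'$ is determined by the relation

$$\lambda=\Big(\sum_i\frac{m_{i1}}{x-a_i}-\frac\mu{x-x'}\Big)dx,$$

which is invariant under simultaneous Möbius transformations of $x,x',a_i$. So the map $x'$ does not depend on the choice of $\infty$, and a generic choice makes $K'$ reduced. ∎

**Corollary 3.5.** *Reorderings and Lemma 3.4 reduce any rigid Fuchsian curve with generic masses to type $\sigma_0$. The types that occur are exactly the real roots $\alpha$ with $|\alpha|\ge1$.*

*Proof.* Order the $N_{ij}$ decreasingly. Then $(\alpha,\sigma_{ij})\le0$, so $2=(\alpha,\alpha)\le N(\alpha,\sigma_0)$. Thus $s_0$ lowers the degree until $N=1$.

The same reduction applies to any real root with $|\alpha|\ge2$. It cannot skip degree one, since a root with $|b|=0$ has $|s_0b|\le1$. Reversing the steps with Lemma 3.4 constructs a curve of type $\alpha$. ∎

By [CB], these roots are the spectral types of irreducible rigid Fuchsian systems.

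### 3.5. Definition of BPS indices

For a positive real root $\alpha$, let $\operatorname{Inv}(\alpha)$ be the finite set of positive real roots $b\ne\alpha$ with $s_\alpha b<0$. Put

$$\mathcal O(\alpha)=\sum_{b\in\operatorname{Inv}(\alpha)}(\alpha,b)[b]\ \in\mathbb Z[Q/\mathbb Z\alpha].$$

The involution $b\mapsto-s_\alpha b$ shows that this sum is invariant under $[b]\mapsto[-b]$.

**Lemma 3.6.** *For a simple root $\sigma\ne\alpha$,*

$$\mathcal O(\alpha)=s_\sigma\mathcal O(s_\sigma\alpha)+(\alpha,\sigma)\big([\sigma]+[-\sigma]\big).$$

*Proof.* By symmetry we may assume $(\alpha,\sigma)\ge0$. The set $s_\sigma\operatorname{Inv}(s_\sigma\alpha)$ consists of the real roots $b\ne\alpha$ with $s_\sigma b>0$ and $s_\sigma s_\alpha b<0$. Since $s_\sigma$ changes the sign of no root except $\pm\sigma$, this set can differ from $\operatorname{Inv}(\alpha)$ only in $\pm\sigma$ and $\pm s_\alpha\sigma$.

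If $(\alpha,\sigma)=0$, neither set contains these roots. Otherwise $s_\alpha\sigma$ is negative and differs from $-\sigma$. Then $\operatorname{Inv}(\alpha)$ contains $\sigma$ and $-s_\alpha\sigma$, each with weight $(\alpha,\sigma)$, while the other set contains none of the four. ∎

**Definition 3.7.** The BPS indices of a rigid curve are defined in three steps. A hat refers to the unfolded or resolved curve.

1. For a Fuchsian curve,
$$\sum_\gamma\Omega(\gamma)[\gamma]=\mathcal O(\alpha)-\sum_i\sum_{j<j'}N_{ij'}\big([\gamma_{ij}-\gamma_{ij'}]+[\gamma_{ij'}-\gamma_{ij}]\big).$$
2. If $T=0$, define $\iota:\Gamma\to\widehat\Gamma$ by $\iota\gamma_C=\sum_{\mathcal B\ni C}\gamma_{\mathcal B}$, summing over the blocks of all levels that contain $C$. Set $\Omega(\gamma)=\widehat\Omega(\iota\gamma)$.
3. If $T>0$, resolve one twisted point, of order $k$. Then $\Gamma^\vee\subset\widehat\Gamma^\vee$. For $\gamma\ne0$, let $\Omega(\gamma)$ be the sum of $\widehat\Omega(\hat\gamma)$ over the classes $\hat\gamma$ restricting to $\gamma$. If $k\ge2$, keep only those vanishing on $[p_+]-[p_-]$. Set $\Omega(0)=0$.

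By Lemma 3.6, the first rule is independent of the ordering, and so it agrees with (1.1). The indices are constant on $M$. Section 4 shows that active classes have $Z\ne0$ and that the order of resolution is irrelevant.

**Example 3.8.** Lemma 3.6 implies that the weights in $\mathcal O(\alpha)$ sum to $2(\operatorname{ht}\alpha-1)$. This shows that the following lists are complete, up to sign.

| Type | Terms of $\mathcal O(\alpha)$ | Weight |
|---|---|---|
| $(1^N;\,1^N;\,N-1,1)$ | $\gamma_{1j}+\gamma_{2l}+\gamma_{31}$ | $1$ |
| $(N-1,1)$ at $N+1$ points | $\sigma_0$ | $N-1$ |
| | $\sigma_0+\sigma_{i1}$ | $1$ |
| $(2,2;\,2,1,1;\,1^4)$ | $\gamma_{1j}+\gamma_{21}+\gamma_{3l}$ | $1$ |
| | $\gamma_{11}+\gamma_{12}+\gamma_{21}+\gamma_{22}+\gamma_{3l}+\gamma_{3l'}$, $l<l'$ | $1$ |

**Example 3.9.** The first row with $N=2$ is the Gauss curve. In the notation of [IK2], it has index $1$ at the masses $m_0\pm m_1\pm m_\infty$ and index $-1$ at each $2m_s$.

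Rule 2 gives the Kummer and Weber spectra. Rule 3 with $k=1$ merges classes in pairs, giving index $2$ for degenerate Gauss and Whittaker, and index $4$ for Legendre. With $k=2$ it leaves only the class of index $-1$ for Bessel. This recovers [IK2, Table 3].

The cubic curves $(1,4)$ and $(2,3)$ of [IK2, §5.5], with generic parameters, have one twisted point $p$ and one untwisted point $q$ over $\infty$. The order of $p$ is $3$ and $2$ respectively. Resolving and unfolding gives the first row with $N=3$. The active classes of the resolved curves are $\pm\gamma_q,\pm\gamma_{p_-}$ and $\pm\gamma_{p_+},\pm\gamma_{p_-}$ respectively. Rule 3 then gives $\Omega(\pm\gamma_q)=1$ for the first curve and $\Omega=0$ for the second, as found numerically in [IK1].

## 4. Topological recursion and Voros coefficients

### 4.1. Correlators and free energies

Let $W_{0,1}=\lambda$ and $W_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$. For simple ramification points $q$, with local involution $z\mapsto\bar z$, the recursion is

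$$W_{g,n+1}(z_0,J)=\sum_q\operatorname*{Res}_{z=q}\frac{\int_{\bar z}^zB(z_0,\cdot)}{2(\lambda(z)-\lambda(\bar z))}\Big[W_{g-1,n+2}(z,\bar z,J)+{\sum}'W_{g_1,|J_1|+1}(z,J_1)W_{g_2,|J_2|+1}(\bar z,J_2)\Big].\tag{4.1}$$

The inner sum is over $g_1+g_2=g$ and $J_1\sqcup J_2=J$, omitting $W_{0,1}$. Twisted points of order $k\ge2$ contribute zero.

We use the standard properties of the stable correlators, those with $2g-2+n>0$. They are symmetric and residue-free, with poles only at ramification points. Their local traces under $x$ are holomorphic. They do not change if a form pulled back from the base is added to $\lambda$ near a ramification point.

For higher ramification we use [ABDKS2, §2.3]. That recursion takes holomorphic functions $t,\eta$ on discs in $\mathcal C$; for us $d\eta\ne0$. It expresses $W_{g,n}$ as a sum of residues, at the zeros of $dt$, of universal differential expressions in lower correlators, whose only denominators are $dt$ and $d\eta$. It agrees with (4.1) when the zeros are simple.

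We apply it to $(t,\eta_p)$. Writing the residues as contour integrals shows that **the correlators depend holomorphically on these local data, even when ramification points collide**. The properties above therefore persist.

Let $U$ be a primitive of a stable correlator in one variable. Define its value on $e_p[p]$ as the value of its local trace at $t=0$. This defines

$$I_{g,n}(D)=\int_D\cdots\int_DW_{g,n}$$

for degree-zero divisors $D=\sum d_pe_p[p]$. By Cauchy's formula these integrals are also holomorphic in the local data. The global trace of $U$ is constant, so

$$\int_DW_{g,n}=0\quad\text{if $D$ is pulled back from the base.}\tag{4.2}$$

For $g\ge2$, set

$$F_g=\frac1{2-2g}\sum_p\operatorname*{Res}_p\Phi_pW_{g,1},\qquad d\Phi_p=\lambda-\theta_p.$$

The sum is over the ramification points other than twisted points of order $k\ge2$. This is the usual definition when $\theta_p=0$ at these points. Adding a holomorphic function of $t$ to $\Phi_p$ has no effect, so $F_g$ is holomorphic in the local data too.

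**Theorem 4.1.** *On every rigid curve, active classes have $m(\gamma)\ne0$. For $D\in\Gamma^\vee_{\mathbb C}$, $n\ge1$ and $2g-2+n>0$,*

$$I_{g,n}(D)=\frac12\sum_\gamma\Omega(\gamma)\,D(\gamma)^nf_g^{(n)}(m(\gamma)).\tag{4.3}$$

*For $g\ge2$,*

$$F_g=\frac12\sum_\gamma\Omega(\gamma)f_g(m(\gamma)).\tag{4.4}$$

The proof occupies §§4.2–4.4. We first reduce to generic masses.

**Lemma 4.2.** *Suppose (4.3) holds for $n=1$ and all $g\ge1$ at the generic points of $M$. Then no active class has zero mass anywhere on $M$. Any instance of (4.3) or (4.4) valid at generic points then holds throughout $M$. Moreover, the identities (4.4) on $M$ determine the even, finitely supported function $\Omega$.*

*Proof.* Let $\gamma_0$ be primitive. Along the hyperplane $m(\gamma_0)=0$, the right side of (4.3) with $n=1$ has polar part

$$-\frac{B_{2g}}{2g}\,D(\gamma_0)\,m(\gamma_0)^{1-2g}\sum_{j\ge1}\Omega(j\gamma_0)j^{2-2g}.$$

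The left side is holomorphic on $M$. If the hyperplane meets $M$, the finite sum therefore vanishes for every $g$. By Vandermonde's determinant, all $\Omega(j\gamma_0)$ vanish. The second claim follows by continuity. For the last, compare the polar parts of the rational functions (4.4) in the same way. ∎

### 4.2. Exchanging $x$ and $y$

The next result is a variant of the formulas in [EO2, Ho]. It allows an arbitrary divisor and colliding poles, both of which we need in order to iterate.

Let $x,y$ be nonconstant rational functions satisfying the following conditions.

- The poles $p$ of $x$ are simple, and $y$ is a holomorphic local coordinate there. Put $\kappa_p=\operatorname{Res}_py\,dx$.
- At a pole $p$ of $y$, we have $y=\kappa_p/(x-x(p))+\eta_p$, with $\kappa_p\ne0$ and $\eta_p$ holomorphic. The forms $dx$ and $d\eta_p$ do not both vanish at $p$.
- Elsewhere, $dx$ and $dy$ have no common zero.

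Let $I_{g,n}$ and $I^\vee_{g,n}$ belong to $(x,y\,dx)$ and $(y,x\,dy)$ respectively. The second curve also has local data of the required kind, because at a pole of $y$

$$x=x(p)+\frac{\kappa_p}y+\frac1{y^2}\cdot\frac{\kappa_p\eta_p}{1-\eta_p/y}.\tag{4.5}$$

**Proposition 4.3.** *Let $D=\sum d_pe_p[p]$ have degree zero and be supported on the poles of $x$ and $y$. If $(g,n)=(0,3)$, or if $g\ge1$ and $n=1$, then*

$$I_{g,n}(D)+I^\vee_{g,n}(D)=\sum_{x(p)=\infty}d_p^nf_g^{(n)}(\kappa_p)-\sum_{y(p)=\infty}e_pd_p^nf_g^{(n)}(\kappa_p).$$

*Proof.* **Reduction.** Perturb $x$ to $x_s$. By partial fractions, $y$ extends to a family $y_s$ whose principal parts near each pole $p$ are those of $\kappa_p/(x_s-x(p))$. By (4.5), the local data of both curves are holomorphic in $s$. For a generic perturbation, $p$ splits into $e_p$ simple poles of $y_s$ with the same $\kappa_p$.

So we may assume that all poles are simple. After a further perturbation, we may assume that all zeros of $dx$ and $dy$ are simple.

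**The case $(0,3)$.** Put $\omega=\int_DB$. The recursion gives

$$I_{0,3}(D)=-\sum_{dx=0}\operatorname{Res}\frac{\omega^3}{dx\,dy},$$

and similarly for $I^\vee_{0,3}$. The other residues of this form are $d_p^3/\kappa_p$ at poles of $x$ and $-d_p^3/\kappa_p$ at poles of $y$. Since $f_0'''(w)=1/w$, the residue theorem proves the claim.

**The case $n=1$.** Let $\widetilde W_{g,n}=W_{g,n}$, except that $\widetilde W_{0,2}=B-dx_1dx_2/(x_1-x_2)^2$. Define polynomials $\mathcal E_g(u)$ by

$$1+\sum_{g\ge1}\hbar^{2g}\mathcal E_g=\exp\Big(-uy+\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\int_{x-u\hbar/2}^{x+u\hbar/2}\!\!\cdots\int_{x-u\hbar/2}^{x+u\hbar/2}\widetilde W_{g,n}\Big).$$

The one-point case of the swap formula [ABDKS1, Theorem 1.14], with the signs of [ABDKS2, §3.2], states that

$$W_{g,1}+W^\vee_{g,1}=dH_g,\qquad H_g=\sum_{j\ge0}(-\partial_y)^j\Big(\frac{dx}{dy}\,[u^{j+2}]\mathcal E_g\Big).$$

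It remains to evaluate $H_g(p)$.

At a pole of $y$, put $t=x-x(p)$ and $\kappa=\kappa_p$. At a pole of $x$, put $t=x$ and $\kappa=-\kappa_p$, and subtract $y(p)$ from $y$. In both cases $y=(\kappa/t)(1+O(z))$, where $z$ is a local coordinate at $p$.

Every $\widetilde W_{g,n}$ other than $y\,dx$ is holomorphic at $p$. Hence $[u^j]\mathcal E_g=t^{-j}(c_{g,j}+O(z))$, where the constants come from $y=\kappa/t$ alone:

$$1+\sum_{g,j}c_{g,j}\hbar^{2g}(-s)^j=e^{\kappa(s-v)},\qquad s=\frac2\hbar\tanh\frac{\hbar v}2.$$

It follows that

$$\frac{dx}{dy}[u^{j+2}]\mathcal E_g=-\kappa^{-j-1}y^j\big(c_{g,j+2}+O(z)\big),\qquad H_g(p)=-\sum_j(-1)^jj!\,c_{g,j+2}\,\kappa^{-j-1}.$$

This is a Laurent polynomial in $\kappa$, so we may evaluate it for $\kappa>0$. Coefficientwise in $\hbar$,

$$\sum_{g\ge1}\hbar^{2g}H_g(p)=-\int_0^\infty\big(e^{-\kappa v(s)}-e^{-\kappa s}\big)\frac{ds}{s^2}=-\int_0^\infty e^{-\kappa v}\Big(\frac{\hbar^2}{4\sinh^2(\hbar v/2)}-\frac1{v^2}\Big)dv.$$

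To justify the second equality, cut off at $s=\delta$ and change variables in the first term. Since $v(\delta)=\delta+O(\delta^3)$, the error is $O(\delta)$. Now use

$$\frac1{4\sinh^2(v/2)}=-\sum_{g\ge0}(2g-1)\frac{B_{2g}}{(2g)!}v^{2g-2}.\tag{4.6}$$

This gives $H_g(p)=\frac{B_{2g}}{2g}\kappa^{1-2g}=-f_g'(\kappa)$. Since $f_g'$ is odd, the proposition follows. ∎

### 4.3. Fuchsian curves

**Step 1: the cases $(0,3)$ and $(g,1)$.** Let $m$ be generic. By (4.2), $I_{g,n}(D)$ depends only on the linear function that $D$ defines on $Q$. Put $\phi(b)=D(b)^nf_g^{(n)}(m(b))$, an even function on the nonzero classes of $Q/\mathbb Z\alpha$. Define

$$J=I_{g,n}(D)+\sum_i\sum_{j<j'}N_{ij'}\,\phi(\gamma_{ij'}-\gamma_{ij}).$$

We must show that $J=\frac12\phi(\mathcal O(\alpha))$, with $\phi$ extended linearly. Both sides vanish for $\alpha=\sigma_0$. By Corollary 3.5 and Lemma 3.6, it suffices to prove

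$$J-J'=(\alpha,\sigma)\,\phi(\sigma)\tag{4.7}$$

at each step of the reduction, where $J'$ belongs to $(s_\sigma\alpha,\,m\circ s_\sigma,\,D\circ s_\sigma)$. For $\sigma=\sigma_{ij}$ the curve is unchanged, and (4.7) follows from the definition of $J$.

For $\sigma=\sigma_0$, use Lemma 3.4. By Lemma 3.2, both $(x,y)$ and $(x',y)$ satisfy the hypotheses of Proposition 4.3. Their correlators are those of $(x,\lambda)$ and $(x',\lambda')$. Their dual correlators coincide, because $x'dy-x\,dy=\mu\,dy/y$ is pulled back by $y$.

By (4.2), we may represent $D$ and $D\circ s_0$ by

$$D_1=D(\sigma_0)K+\sum_{i,\,j\ge2}D(\rho_{ij})C_{ij},\qquad D_2=-D(\sigma_0)K'+\sum_{i,\,j\ge2}D(\rho_{ij}+\sigma_0)C_{ij}.$$

By (3.4), $D_1-D_2=D(\sigma_0)\operatorname{div}y$. Applying (4.2) to the dual curve gives $I^\vee_{g,n}(D_1)=I^\vee_{g,n}(D_2)$. Subtracting the two instances of Proposition 4.3, we obtain

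$$I_{g,n}(D_1)-I'_{g,n}(D_2)=(N-N')\phi(\sigma_0)-\sum_{i,\,j\ge2}N_{ij}\big(\phi(\rho_{ij})-\phi(s_0\rho_{ij})\big).$$

Here $N-N'=(\alpha,\sigma_0)$, and $s_0$ fixes $\gamma_{ij'}-\gamma_{ij}$ for $j,j'\ge2$. This proves (4.7). Lemma 4.2 extends the result to all masses.

**Step 2: all $n$.** Differentiating Step 1 proves (4.3), once we know that

$$\partial_DI_{g,n}(D)=I_{g,n+1}(D),\tag{4.8}$$

where $\partial_D$ is the derivative on $M$ in the direction $D$. At fixed $x$ we have $\partial_D\lambda=\int_DB$, since both sides have the same principal parts. If the ramification is simple and avoids $x^{-1}(A)$, then (4.8) follows from the variational formula $\partial_DW_{g,n}|_x=\int_DW_{g,n+1}$ [EO, Theorem 5.1].

In general, choose $\infty$ generically and put $y=\lambda/dx$. Take a generic perturbation $(x_s,y_s)$ as in the proof of Proposition 4.3. By uniqueness, $(x_s,y_sdx_s)$ is a family of Lemma 3.3 in which only the polar parts over $\infty$ change. That lemma extends it to a family in which the masses vary too. The variational formula applies for $s\ne0$, and (4.8) follows at $s=0$ by holomorphy.

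**Step 3: free energies.** Let $dU=W_{g,1}$. Integration by parts and the residue theorem for $U\lambda$ give

$$(2-2g)F_g=-\sum_{p\in\mathcal C}\operatorname*{Res}_pU(\lambda-\theta_p)=\sum_{p\in\mathcal C}\operatorname*{Res}_pU\theta_p=I_{g,1}(m).$$

Since $wf_g'(w)=(2-2g)f_g(w)$, formula (4.3) implies (4.4).

### 4.4. Confluence

By Lemma 4.2, we may assume throughout that $m$ is generic.

**Curves without twisted points.** Lemma 3.3 lets us vary independently the coefficients $\theta_{\mathcal B,l}$, where $\mathcal B$ is a block of level $l\ge2$. By continuity we may take these coefficients generic.

Unfold the curve and place $D$ at level one. The local data are holomorphic in $\epsilon$, so $I_{g,n}(D)$ and $F_g$ are the limits of their unfolded values. The unfolded masses satisfy $m_\epsilon(\iota\gamma)=m(\gamma)$, and $D(\iota\gamma)=D(\gamma)$.

Any class outside $\iota\Gamma$ has the form $\iota\gamma+b$, with $b\ne0$ supported at levels at least two. Choose a block $\mathcal B$ of minimal level $l$ in its support. By (3.3), $\theta_{\mathcal B,l}$ occurs in $m_\epsilon(b)$ with coefficient $b_{\mathcal B}c_{ll}\epsilon^{1-l}\ne0$. By genericity, $m_\epsilon(b)\to\infty$.

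Such classes therefore contribute zero in the limit. This proves (4.3) and (4.4) with rule 2 of Definition 3.7.

**Twisted points.** We use induction on $T$. Resolve a point $p$ of order $k$. On a fixed disc around $p$, the part of $\lambda$ that is odd under $\zeta\mapsto-\zeta$ is

$$\lambda^-=\frac{\zeta^2\,h_\epsilon(\zeta^2)}{(\zeta^2-\epsilon^2/4)^k}\,d\zeta,\qquad h_0(0)\ne0,\tag{4.9}$$

with $h_\epsilon$ holomorphic. Thus $1/\lambda^-$ has no pole in the disc except possibly at $\zeta=0$. The residues in (4.1) are integrals over fixed circles, so the correlators are holomorphic at $\epsilon=0$. So is $I_{g,n}(D)$ for $D\in\Gamma^\vee_{\mathbb C}$.

Put $D_0=[p_+]-x^*[x(p)]/N$. By (3.2), the resolved masses are

$$m_\epsilon=m+\epsilon c_pD_0+R_\epsilon\,([p_+]-[p_-]),\qquad R_\epsilon=-\operatorname*{Res}_{p_-}\,(\zeta+\epsilon/2)\,o_{p,\epsilon}\,dt.$$

Near $p_-$ we have $\zeta+\epsilon/2=\frac\epsilon2\big(1-\sqrt{1+4t/\epsilon^2}\big)$. Hence $R_\epsilon=0$ if $k=1$. If $k\ge2$, then $R_\epsilon$ is asymptotic to a nonzero multiple of $\epsilon^{3-2k}$. Classes restricting to zero in $\Gamma$ do not contribute to (4.3). Letting $\epsilon\to0$ therefore proves (4.3) with rule 3.

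For $F_g$ we must examine the contribution of $\zeta=0$. There we may take $d\Phi=\lambda^-$.

*The case $k=1$.* Let $U$ be the primitive of $W^\epsilon_{g,1}$ with global trace zero. The form $\lambda^-$ has residues $\pm\epsilon c_p/2$ at $p_\pm$, so

$$\operatorname*{Res}_{\zeta=0}\Phi W^\epsilon_{g,1}=-\frac1{2\pi i}\oint U\lambda^-+\frac{\epsilon c_p}2\big(U(p_+)-U(p_-)\big).$$

The integral, taken over the fixed circle, tends to the contribution of $p$ to $(2-2g)F_g$. The local trace $U(p_+)+U(p_-)$ is bounded, and $U(p_+)=I^\epsilon_{g,1}(D_0)$. Therefore

$$(2-2g)F_g=\lim_{\epsilon\to0}\big((2-2g)F_g^\epsilon-\epsilon c_pI^\epsilon_{g,1}(D_0)\big)=\lim_{\epsilon\to0}\frac12\sum_{\hat\gamma}\widehat\Omega(\hat\gamma)\,m(\hat\gamma)\,f_g'(m_\epsilon(\hat\gamma)).$$

Classes restricting to zero have $m(\hat\gamma)=0$, and (4.4) follows.

*The case $k\ge2$.* Call a variable *inner* if it is written as $\zeta=\epsilon\tilde\zeta$ with $0<|\tilde\zeta|<1/2$, and *outer* if it stays away from $p$. In these coordinates, the following bounds hold locally uniformly away from poles.

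- $B=O(1)$.
- By (4.9), the recursion kernel at $\zeta=0$ is $O(\epsilon^{2k-3})$.
- Every other kernel is $O(1)$, and is $O(\epsilon)$ when $z_0$ is inner.

By induction and symmetry, each stable correlator is $O(1)$, and is $O(\epsilon)$ if some variable is inner. For $g\ge2$, the bracket in the recursion for $W_{g,1}$ contains only stable correlators. So the principal part of $W_{g,1}$ at $\zeta=0$ is $O(\epsilon^{2k-2})$. Since $\Phi=O(\epsilon^{3-2k})$, this point contributes $O(\epsilon)$, and $F_g^\epsilon\to F_g$.

A nonzero class vanishing on $[p_+]-[p_-]$ has nonzero restriction to $\Gamma^\vee$. The limit of the right side of (4.4) is thus given by rule 3. This completes the proof of Theorem 4.1. ∎

### 4.5. Voros coefficients and their Borel sums

Put

$$S(D)=\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}I_{g,n}(D).$$

Let $d$ be the greatest common divisor of the $N_C$, and fix an integer combination $E$ of clusters of degree $d$. A *quantization parameter* is a complex combination $\nu$ of clusters of degree $d$. Set $\vartheta=E-\nu$ and $C^\circ=C-(N_C/d)E\in\Gamma^\vee$.

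**Definition 4.4.** The cycle and path Voros coefficients are

$$V_\gamma=\frac{Z(\gamma)}\hbar+2\pi i\,\vartheta(\gamma),\qquad V_\beta=\sum_C\beta_C\big(S(C^\circ+\vartheta)-S(\vartheta)\big).$$

If $\beta$ involves only clusters of degree one, then $V_\beta=\int_\beta dS([z]-\nu)$. This is the usual path Voros coefficient [IKT, IK2], and it is independent of $E$. For a larger cluster, the definition evaluates the $N_C$-point wave function at $C$.

For $b\in\mathbb Z$, put $\Lambda_b(w,a)=\prod_{j=1}^b\Lambda(w,a+j)$. For $b<0$ this means $\prod_{j=b+1}^0\Lambda(w,a+j)^{-1}$.

**Proposition 4.5.** *The series $V_\beta$ is Borel summable along every non-BPS ray $\ell$, and*

$$\mathcal S_\ell e^{V_\beta}=\prod_{\gamma\in\Gamma_\ell}\prod_C\Lambda_{C^\circ(\gamma)}\big(w_\gamma,\vartheta(\gamma)\big)^{\Omega(\gamma)\beta_C}.\tag{4.10}$$

*Proof.* For $j=2g-2+n\ge1$,

$$f_g^{(n)}(w)=(-1)^n(2g-1)\frac{B_{2g}}{(2g)!}(j-1)!\,w^{-j}.$$

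By (4.3) and (4.6), $S(D)=\sum_{\gamma\in\Gamma_\ell}\Omega(\gamma)\Psi(w_\gamma,D(\gamma))$, where

$$\Psi(w,a)=\sum_{j\ge1}(j-1)!\,w^{-j}\,[v^j]\frac{1-e^{-av}}{4\sinh^2(v/2)}.$$

Raising $a$ by one adds $e^{-av}/(e^v-1)$ to the last fraction. Hence $\Psi(w,a+1)-\Psi(w,a)=L(w,a+1)$. Summing this relation expresses $V_\beta$ as a finite integer combination of the series $L$. Since $\operatorname{Re}w_\gamma>0$ on $\ell$, §2.2 gives (4.10). ∎

## 5. Solution to the BPS Riemann–Hilbert problem and the $\tau$-function

### 5.1. The Voros solution

**Theorem 5.1.** *For every rigid spectral curve and every $\nu$, the functions*

$$X^{\rm Vor}_{\ell,(\gamma,\beta)}=(-1)^{\beta(\gamma)}e^{-V_\gamma}\,\mathcal S_\ell e^{V_\beta}$$

*solve Problem 2.1 for the indices of Definition 3.7, with constant term $\xi(\gamma,\beta)=(-1)^{\beta(\gamma)}e^{-2\pi i\vartheta(\gamma)}$. Every character of $\Gamma$ arises as $\xi|_\Gamma$ for some $\nu$.*

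*Proof.* The Voros coefficients are additive, so $X^{\rm Vor}_\ell$ is a twisted character. All exponents in (4.10) are integers. For $\hbar\in\mathbb H_\ell$, each $w_\gamma$ stays in a closed sector avoiding $\mathbb R_{<0}$. This gives meromorphy and (RH2). As $w\to0$, the function $\Lambda(w,a)$ is asymptotic to a nonzero constant times a power of $w$, which gives (RH3).

For (RH1), observe that $\Gamma_{\ell_2}$ is obtained from $\Gamma_{\ell_1}$ by replacing $-\gamma$ with $\gamma$ whenever $Z(\gamma)\in\Delta$. For these classes, $\operatorname{Im}w_\gamma<0$ on $\mathbb H_{\ell_1}\cap\mathbb H_{\ell_2}$. By (2.1),

$$\frac{\Lambda_b(w_\gamma,\vartheta(\gamma))}{\Lambda_{-b}(-w_\gamma,-\vartheta(\gamma))}=(1-e^{-V_\gamma})^{-b}.$$

Since $\beta$ has degree zero, $\sum_C\beta_CC^\circ=\beta$. Therefore

$$\frac{X^{\rm Vor}_{\ell_2,\beta}}{X^{\rm Vor}_{\ell_1,\beta}}=\prod_{Z(\gamma)\in\Delta}\big(1-X^{\rm Vor}_{\ell_1,\gamma}\big)^{-\Omega(\gamma)\beta(\gamma)}.$$

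This is (RH1), because $\langle\gamma,\beta\rangle=-\beta(\gamma)$ and the cycle symbols do not jump. The last claim holds because $\vartheta$ ranges over all of $\Gamma^\vee_{\mathbb C}$. ∎

**Corollary 5.2.** *For the nine curves of hypergeometric type, this solution restricts to that of [IK2, Theorem 1.1].*

*Proof.* The lattice of [IK2] is generated by BPS cycles, and Example 3.9 matches these with our active classes. Its paths are $\beta_s=[s_+]-[s_-]$, for which the two definitions of $V_\beta$ agree.

It remains to compare constant terms. Ours is $e^{2\pi i\nu(\gamma)}$. Write $\nu^{\rm IK}$ for the linear function used in [IK2]. Since $\deg\nu=1$, we have $2\nu(\gamma)=1+\nu^{\rm IK}(\gamma)$ modulo $2$ on classes of positive index. On classes of index $-1$ we have $2\nu(\gamma)=\nu^{\rm IK}(\gamma)$. This reproduces their constant term, including its quadratic refinement. ∎

### 5.2. The partition function as a BPS $\tau$-function

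The free energy $F_1$ is determined on $M$, up to a constant, by $\partial_DF_1=I_{1,1}(D)$. By (4.3), we may normalize it as in [IK2]:

$$F_1=-\frac1{12}\sum_{\gamma\in\Gamma_\ell}\Omega(\gamma)\log w_\gamma.$$

**Theorem 5.3.** *For every rigid spectral curve and every non-BPS ray $\ell$,*

$$\mathcal S_\ell\exp\Big(\sum_{g\ge1}\hbar^{2g-2}F_g\Big)=\tau^{\rm hol}_\ell.$$

*For $\nu=E$, the ratio $X^{\rm Vor}_{\ell,\beta}/X^{\rm hol}_{\ell,\beta}$ is a rational function of $\hbar$, independent of $\ell$ and equal to $1$ at $\hbar=0$.*

*Proof.* By (4.4), the exponent equals $\sum_{\gamma\in\Gamma_\ell}\Omega(\gamma)\sum_{g\ge1}f_g(w_\gamma)$. Its Borel sum is $\log\tau^{\rm hol}_\ell$ by §2.2.

If $\nu=E$, then $\vartheta=0$. Formula (4.10) and the identity $\Lambda(w,a+1)=(1+a/w)\Lambda(w,a)$ show that the ratio is rational, with value $1$ at zero. It is independent of $\ell$ because both solutions have the same jumps. ∎
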